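\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Domain Walls, Wall Webs, and Confined Monopoles\\ Generated by Moduli Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The BPS solitons in the Higgs phase of $U(N)$ gauge theory are commonly described by holomorphic moduli matrices. This description rests on the conjecture that each such matrix determines exactly one solution of an elliptic system called the master equation. In this paper we prove the conjecture for non-Abelian domain walls, wall webs, strings ending on walls, confined monopoles, and instantons on vortex sheets. The proof applies in all dimensions, at all finite couplings, and to any compact connected gauge group that is broken to a finite subgroup on a compact set of vacua. We show that the solutions whose potential energy has mean zero correspond bijectively to the classes of moduli matrices of zero soliton density, which include all nondegenerate polynomial ones. For the latter we also obtain screening estimates, energy formulas, continuous dependence, and the strong coupling limit. In particular, the moduli space of walls is a complex Grassmannian, and the BPS monopole confined by two vortex strings exists.
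\end{abstract}

\section{Introduction}

A gauge theory in its Higgs phase squeezes magnetic flux into the strings discovered by Abrikosov \cite{A} and Nielsen and Olesen \cite{NO}. When the gauge group is non-Abelian and the matter fields have unequal masses, these strings belong to a larger family of solitons. Domain walls separate the isolated vacua \cite{INOS1} and meet to form webs \cite{webs}. Strings may end on the walls \cite{INOS2,ST}. A monopole survives as a junction of two strings \cite{Tong,SY,HT}, which gives a weakly coupled picture of confinement, and an instanton survives as a lump on a vortex sheet \cite{HT,inst}. All these objects obey first-order equations of BPS type, and Eto, Isozumi, Nitta, Ohashi, and Sakai developed a common description of them, reviewed in \cite{review}. All but one of the equations are solved in terms of a holomorphic matrix $H_0$, the \emph{moduli matrix}. The last one becomes a second-order system for a positive Hermitian matrix $\Om$, the \emph{master equation}. At infinite gauge coupling this equation is algebraic. At finite coupling the description depends on a conjecture: \emph{for each moduli matrix of full rank, the master equation has exactly one solution that approaches the vacuum away from the solitons.}

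Several cases are known. For Abelian walls the conjecture was proved by Sakai and Yang \cite{SaY}. Planar vortices of finite energy were classified by Taubes \cite{T1} in the Abelian case and by Venugopalan and Woodward \cite{VW} for general groups; see also \cite{LY}, and \cite{V} for surfaces with cylindrical ends. Taubes \cite{T2} also treated the Abelian equations on $\C^2$. Over compact K\"ahler manifolds there is the Hitchin--Kobayashi correspondence \cite{Br,Mu}. For non-Abelian walls and composite solitons the support for the conjecture has come from index calculations \cite{ST} and exact solutions in limiting cases, and we know of no general proof. The composites have infinite energy, and their behavior at infinity involves solitons of lower dimension. This makes it hard to apply the noncompact theories of \cite{Si,NR,Mo}, which start from a reference metric solving the equation up to an integrable or decaying error.

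The idea that we use comes from the work of Han, Huang, and Yang \cite{HHY} on coexisting vortices and antivortices. Their functional contains the convex potential $\ln(1+\re^t)+\ln(1+\re^{-t})$. They observed that the two logarithms together grow linearly, and they obtained coercivity on the plane by splitting it into a region where the potential is quadratic and a region where it is linear. Their potential is the Kempf--Ness function \cite{KN} of the rotation of a sphere, and the same two regimes are present for the Kempf--Ness function of any gauge theory in its Higgs phase. In our problem the corresponding functional is infinite, so we use the splitting pointwise. If $u$ is the excess of the Kempf--Ness function over its minimum, the splitting turns the matrix equation into the scalar inequality
\begin{equation}\label{main}
\Delta u\ge\kappa\min\{u,1\}-\nu,\qquad u\ge0,
\end{equation}
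where $\kappa>0$ is a constant and $\nu$ is a measure computed directly from $H_0$. The linear regime gives an a priori bound whenever $\nu$ has average density below $\kappa$. The quadratic regime gives exponential screening. The two together give uniqueness. No approximate solution has to be constructed.

Here is the plan. Section 2 presents the models, the master equation, and the two regimes of the Kempf--Ness function. Section 3 states the theorems and derives \eqref{main}, along with a comparison inequality of the kind due to Donaldson and Simpson \cite{D,Si}. Section 4 solves the equation over a ball. Section 5 proves existence and uniqueness over the full space. Section 6 treats decay, energy, and the limits at infinity, and Section 7 collects the conclusions.

\section{BPS equations induced from gauge theories in the Higgs phase}

We begin with the three-dimensional $U(N)$ equations. We then write down a system that contains all the solitons mentioned above, and study the convex function attached to it.

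\subsection{The $U(N)$ model}

Let $H$ be an $N\times N_F$ matrix field with $N_F\ge N$, let $\Sigma$ be a Hermitian adjoint scalar, and write $\cD_i=\pa_i+\ii W_i$ and $[\cD_1,\cD_2]=\ii F_{12}$. Given constants $g,c>0$ and a real diagonal mass matrix $M$, the equations of \cite{Tong,INOS2} on $\R^3$ are
\begin{equation}\label{UN}
\begin{gathered}
(\cD_1+\ii\cD_2)H=0,\qquad \cD_3H+\Sigma H=HM,\qquad[\cD_1+\ii\cD_2,\cD_3+\Sigma]=0,\\
\cD_3\Sigma-F_{12}=\frac{g^2}2(c-HH^\dagger).
\end{gathered}
\end{equation}
Put $z=x_1+\ii x_2$ and $y=x_3$. The first line is solved by $H=S^{-1}H_0(z)\re^{My}$, with $H_0$ holomorphic and $S$ invertible. In terms of $\Om=SS^\dagger$, the second line reads
\begin{equation}\label{UNmaster}
4\pa_z(\Om^{-1}\pa_{\bar z}\Om)+\pa_y(\Om^{-1}\pa_y\Om)=g^2\big(c-\Om^{-1}H_0\re^{2My}H_0^\dagger\big).
\end{equation}

\subsection{General gauge groups and dimensions}

Let $K$ be a compact connected group of unitary matrices with Lie algebra $\mathfrak k$. Put $\fp=\ii\mathfrak k$, $\fg=\mathfrak k\oplus\fp$, and $G=K\exp\fp$. The gauge couplings are encoded in a $K$-invariant inner product $\langle\cdot,\cdot\rangle$ on $\fp$, which we extend complex bilinearly to $\fg$. Then $|\xi|^2=\langle\xi,\xi^\dagger\rangle$ is a Hermitian norm on $\fg$, for which $\ad\xi$ is self-adjoint when $\xi\in\fp$. Let $V$ be a finite-dimensional unitary representation of $K$, extended holomorphically to $G$. Fix a central element $\tau\in\fp$ and define the moment map $\mu:V\to\fp$ by
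\[
\langle\mu(v),\xi\rangle=\langle\tau,\xi\rangle-v^\dagger\xi v,\qquad\xi\in\fp .
\]
Throughout the paper we assume that the theory is in its Higgs phase:
\begin{itemize}
\item[(H)] $\mu$ is proper, $Z=\mu^{-1}(0)$ is nonempty, and $\xi v\ne0$ for all $v\in Z$ and $\xi\in\fp\setminus\{0\}$.
\end{itemize}
Since $\mu-\tau$ is homogeneous of degree two, properness gives
\begin{equation}\label{proper}
|v|^2\le C(1+|\mu(v)|).
\end{equation}
In the $U(N)$ model $V$ is the space of $N\times N_F$ matrices and $\langle\tau,\xi\rangle=c\tr\xi$. Thus $Z=\{HH^\dagger=c\}$, and (H) holds for arbitrary $U(1)$ and $SU(N)$ couplings. The choice $|\xi|^2=g^{-2}\tr\xi^2$ gives $\mu(H)=g^2(c-HH^\dagger)$.

The base space is $X=\C^a\times\R^b$, with points $x=(z,y)$ and real dimension $n=2a+b\ge1$. For $1\le\alpha\le a$ put $\pa_\alpha=2\pa/\pa z_\alpha$, $\bpa_\alpha=2\pa/\pa\bar z_\alpha$, and $M_\alpha=0$. For $\alpha=a+j$ put $\pa_\alpha=\bpa_\alpha=\pa/\pa y_j$, and let the masses $M_\alpha$ be Hermitian operators on $V$ that commute with $K$ and with each other. Then $\Delta=\sum\pa_\alpha\bpa_\alpha$. The unknowns are smooth maps $A_\alpha:X\to\fg$ and $H:X\to V$. With $\bar D_\alpha=\bpa_\alpha+A_\alpha$ and $D_\alpha=\pa_\alpha-A_\alpha^\dagger$, the BPS equations are
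\begin{equation}\label{BPS}
[\bar D_\alpha,\bar D_\beta]=0,\qquad\bar D_\alpha H=M_\alpha H,\qquad\sum_\alpha[D_\alpha,\bar D_\alpha]=\mu(H).
\end{equation}
For $(a,b)=(1,1)$, $A_1=\ii(W_1+\ii W_2)$, and $A_2=\Sigma+\ii W_3$, they reduce to \eqref{UN}. The cases $(1,0)$, $(0,1)$, $(0,2)$, and $(2,0)$ describe vortices, walls, wall webs, and instantons with vortex sheets, respectively. We use the density
\begin{equation}\label{E}
\cE=\sum_\alpha|(D_\alpha+M_\alpha)H|^2+|\mu(H)|^2 .
\end{equation}
For walls alone or vortices alone, $\cE/2$ is the usual energy density.

We recall the reduction to the master equation. An integrable $\bar\pa$-operator defines a holomorphic $G$-bundle \cite{KM}, and all such bundles over $\C^a$ are trivial \cite{Gr}. So there is a smooth $G$-valued $S$ on $\{y=0\}$ with $\bpa_\alpha S=SA_\alpha$ for $\alpha\le a$. Extend it by solving the compatible equations $\pa S/\pa y_j=SA_{a+j}$. By the first equation in \eqref{BPS}, $B_\alpha=\bpa_\alpha S-SA_\alpha$ satisfies $\pa B_\alpha/\pa y_j=B_\alpha A_{a+j}$, so it vanishes on $X$. The second equation in \eqref{BPS} then gives
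\begin{equation}\label{ansatz}
A_\alpha=S^{-1}\bpa_\alpha S,\qquad H=S^{-1}\Phi,\qquad\Phi(z,y)=\exp\Big(\sum_jy_jM_{a+j}\Big)H_0(z),
\end{equation}
where $H_0:\C^a\to V$ is holomorphic. We call $H_0$ the moduli matrix. Conversely, \eqref{ansatz} always solves the first two equations. With $\Om=SS^\dagger$, differentiation gives
\begin{equation}\label{F}
\cF(S):=\sum_\alpha[D_\alpha,\bar D_\alpha]=S^\dagger\sum_\alpha\pa_\alpha(\Om^{-1}\bpa_\alpha\Om)\,(S^\dagger)^{-1}\in\fp .
\end{equation}
What remains of \eqref{BPS} is the master equation
\begin{equation}\label{master}
\cF(S)=\mu(S^{-1}\Phi).
\end{equation}
It is invariant under gauge transformations $S\mapsto Sk$, $k:X\to K$, so it is an equation for $\Om$. The only freedom in \eqref{ansatz} is $(S,H_0)\mapsto(TS,TH_0)$ with $T:\C^a\to G$ holomorphic. We call $H_0$ and $TH_0$ \emph{equivalent}.

Walls and strings extend to infinity, so the boundary condition has to allow for exceptional directions. With $B_R$ the ball of radius $R$ about the origin, we require only that
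\begin{equation}\label{vac}
\lim_{R\to\infty}R^{-n}\int_{B_R}|\mu(H)|^2\,\dd x=0 .
\end{equation}
This holds, for example, if the energy is finite, or if $H$ is bounded and approaches $Z$ along almost every ray. Some condition is needed. For $N=N_F=1$, $M=0$, and $H_0=\sqrt c$, the wall equation $(\ln\Om)''=g^2c(1-\Om^{-1})$ has, besides $\Om=1$, entire solutions for which $\ln\Om$ grows quadratically.

\subsection{Notes on the Kempf--Ness function}

The set $P=\exp\fp=\{SS^\dagger:S\in G\}$ is a complete simply connected manifold of nonpositive curvature. Its geodesics are the curves $S\re^{t\xi}S^\dagger$ with $\xi\in\fp$, and its distance is $d(SS^\dagger,S\re^\xi S^\dagger)=|\xi|$. Let $\ell:G\to\R$ be the homomorphism with $\ell(k\re^\xi)=\langle\tau,\xi\rangle$ for $k\in K$ and $\xi\in\fp$. Define
\[
J(v,\Om)=v^\dagger\Om^{-1}v+\ell(\Om),\qquad\Psi(v)=\inf_{\Om\in P}J(v,\Om),\qquad V^s=G\cdot Z .
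\]
The function $\Psi$ is upper semicontinuous, $\Psi(v)\le|v|^2$, and $\Psi(Sv)=\Psi(v)+2\ell(S)$. With $H_t=\re^{-t\xi/2}S^{-1}v$ we have
\begin{equation}\label{convex}
\frac{\dd}{\dd t}J(v,S\re^{t\xi}S^\dagger)=\langle\mu(H_t),\xi\rangle,\qquad\frac{\dd^2}{\dd t^2}J(v,S\re^{t\xi}S^\dagger)=|\xi H_t|^2\ge0 .
\end{equation}
The following lemma is our non-Abelian form of the quadratic and linear bounds in \cite[Section 5]{HHY}.

\begin{lemma}\label{split}
There are constants $\kappa,C>0$ with the following properties.
\begin{itemize}
\item[(i)] The set $V^s$ is open. For $v\in V^s$ the function $J(v,\cdot)$ has a unique minimum point $\Om_0(v)$, which is smooth in $v$. Outside $V^s$ we have $\Psi=-\infty$.
\item[(ii)] Let $\Om=SS^\dagger$ and $u=J(v,\Om)-\Psi(v)\in[0,\infty]$. Then
\begin{align}
|\mu(S^{-1}v)|^2&\ge\kappa\min\{u,1\}&&(v\in V),\label{PL}\\
d(\Om,\Om_0(v))&\le C(\sqrt u+u)&&(v\in V^s).\label{coer}
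\end{align}
\item[(iii)] If $L$ is a Hermitian operator commuting with $K$ and $v\in V^s$, then $|\Psi(\re^{tL}v)-\Psi(v)|\le C\|L\||t|$ for all $t\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H) and compactness there is $c_0\in(0,1]$ such that $|\xi\re^{-t\xi/2}v_0|^2\ge c_0$ whenever $v_0\in Z$, $|\xi|=1$, and $0\le t\le1$. Let $v=S_0v_0$ with $v_0\in Z$, and put $\Om_0=S_0S_0^\dagger$. Write $\Om=S_0\re^{t\xi}S_0^\dagger$ with $|\xi|=1$ and $t=d(\Om,\Om_0)$. By \eqref{convex}, the function $k(t)=J(v,\Om)-J(v,\Om_0)$ is convex, $k(0)=k'(0)=0$, and $k''\ge c_0$ on $[0,1]$. Hence
\[
|\mu(S^{-1}v)|\ge k'(t)\ge c_0\min\{t,1\},\qquad\frac{c_0}2\min\{t^2,t\}\le k(t)\le tk'(t).
\]
So $\Om_0$ is the unique minimum point, it is nondegenerate, $u=k(t)$, and \eqref{coer} holds. If $t\le1$ then $u\le k'(t)^2/c_0$, and if $t\ge1$ then $k'(t)\ge c_0$. This proves \eqref{PL} on $V^s$.

The critical points of $J(v,\cdot)$ are the $SS^\dagger$ with $S^{-1}v\in Z$. By the implicit function theorem, $V^s$ is open and $\Om_0$ is smooth. Since $\mu$ is proper, we may decrease $\kappa$ so that $|\mu|^2\ge\kappa$ outside $V^s$, which completes \eqref{PL}. For $v\notin V^s$ the gradient of $J(v,\cdot)$ then has length at least $\sqrt\kappa$ on the complete manifold $P$. By Ekeland's principle, $J(v,\cdot)$ is unbounded below.

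For (iii), let $v=S_0v_0$ again. We have $\Psi(\re^{tL}v)\le|\re^{tL}v_0|^2+2\ell(S_0)$, with equality at $t=0$. So the derivative of the left side at $t=0$ is $2v_0^\dagger Lv_0$, which is at most $C\|L\|$ in modulus. This proves (iii) as long as $\re^{tL}v\in V^s$. The curve cannot leave $V^s$, because upper semicontinuity would give $\Psi>-\infty$ at the first exit point.
\end{proof}

In the $U(N)$ model $V^s$ is the set of matrices of rank $N$, and
\begin{equation}\label{UNPsi}
\Om_0(v)=c^{-1}vv^\dagger,\qquad\Psi(v)=c\ln\det(vv^\dagger)+\text{const}.
\end{equation}
Thus $\Om_0(\Phi)$ is the solution at infinite coupling used in \cite{INOS1,INOS2,review}.

\section{Existence and uniqueness theorems for composite solitons}

We call $H_0$ \emph{nondegenerate} if $H_0(z)\in V^s$ for some $z$. We show below that $\psi_0=\Psi\circ\Phi$ is then subharmonic. Its Laplacian
\[
\nu=\Delta\psi_0
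\]
is a nonnegative measure, which we call the \emph{soliton density}. It depends only on the equivalence class of $H_0$, since $\ell(T)$ is pluriharmonic. We call $H_0$ \emph{admissible} if it is nondegenerate and $\nu(B_R)=o(R^n)$ as $R\to\infty$. For a map $\Om$ we write $J=J(\Phi,\Om)$ and $u=J-\psi_0$.

\begin{theorem}\label{th1}
Assume {\rm(H)}, and let $a,b$, the couplings, and the masses be arbitrary. The master equation \eqref{master} has a smooth solution on $X$ satisfying \eqref{vac} if and only if $H_0$ is admissible, and this solution $\Om$ is unique. Consequently, the gauge classes of solutions of \eqref{BPS} satisfying \eqref{vac} correspond bijectively to the equivalence classes of admissible moduli matrices.
\end{theorem}

Finitely many walls and strings are described by polynomial moduli matrices. For these we have the following result.

\begin{theorem}\label{th2}
Every nondegenerate polynomial $H_0$ is admissible. If its degree is at most $q$, the solution has the following properties, where $\Lambda,r,C$ depend only on the model and on $q$.
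\begin{itemize}
\item[(i)] There is an integrable function $\Lambda\ge0$, with $\Lambda(x)\le C\re^{-\sqrt\kappa|x|}$ for $|x|\ge r$, such that almost everywhere
\begin{equation}\label{screen}
0\le u\le\Lambda*\nu,\qquad d(\Om,\Om_0(\Phi))\le C(\sqrt u+u).
\end{equation}
\item[(ii)] If $\nu(B_R)=O(R^k)$, which always holds with $k=n-1$, then for each $\zeta\in C_c^\infty(X)$
\[
\int_X\zeta(x/R)\,\cE\,\dd x=\int_X\zeta(x/R)\,\dd\nu+O(R^{k-2}),\qquad R\to\infty .
\]
\item[(iii)] If polynomials $H_0^{(j)}$ of degree at most $q$ converge to $H_0$, then their solutions converge to $\Om$ in $C^\infty_{\rm loc}(X)$.
\item[(iv)] If $\langle\cdot,\cdot\rangle$ is multiplied by $g^{-2}$ with $\ell$ kept fixed, then, as $g\to\infty$, $u=O(g^{-2})$ in $L^1_{\rm loc}$ and $\cE\to\nu$ in distributions.
\end{itemize}
\end{theorem}

We next specialize to $U(N)$ with diagonal mass matrices. For a set $I$ of $N$ flavors, let $p_I$ be the corresponding minor of $H_0$ and $m_I\in\R^b$ the sum of their masses. Let $\Pi_I$ be the coordinate projection of $\C^{N_F}$ onto these flavors, so that the vacuum labeled by $I$ has $H^\dagger H=c\,\Pi_I$.

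\begin{theorem}\label{th3}
{\rm(i)} Let $a=0$. The space of gauge classes of solutions of \eqref{BPS} and \eqref{vac}, with the $C^\infty_{\rm loc}$ topology, is homeomorphic to the Grassmannian of $N$-planes in $\C^{N_F}$. Suppose that $\omega$ is a unit vector and that exactly one $I$ maximizes $m_I\cdot\omega$ among those with $p_I\ne0$. Then $H^\dagger H(t\omega)\to c\,\Pi_I$ exponentially fast as $t\to\infty$. If $b=1$, every such solution has the finite energy
\[
\frac12\int_\R\cE\,\dd y=c\Big(\max_{p_I\ne0}m_I-\min_{p_I\ne0}m_I\Big).
\]

{\rm(ii)} Let $N=N_F=2$ and $M=\diag(m,-m)$ with $m>0$. For all $g,c>0$ the equations \eqref{UN} have a smooth solution on $\R^3$ describing a confined monopole, in the following sense. The matrix $c-HH^\dagger$ decays exponentially in $|z|$, uniformly in $y$. As $t\to+\infty$ and $t\to-\infty$, the translates of the solution by $t$ in $y$ converge in $C^\infty_{\rm loc}$, modulo gauge transformations, to the straight strings with $\Sigma=M$ and
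\[
H=\diag(\sqrt c,\phi(z)),\qquad H=\diag(\phi(z),\sqrt c),
\]
respectively. Here $\phi$ is the Abelian vortex with a simple zero at the origin.
\end{theorem}

We now derive the two differential inequalities that govern the proofs.

Let $S:X\to G$ be any smooth map, and define $A$ and $H$ by \eqref{ansatz}. The operators $\bar\nabla_\alpha=\bar D_\alpha-M_\alpha$ and $\nabla_\alpha=D_\alpha+M_\alpha$ satisfy $\bar\nabla_\alpha H=0$ and $\sum[\nabla_\alpha,\bar\nabla_\alpha]=\cF(S)$. They also obey the product rule $\pa_\alpha(s^\dagger s')=(\bar\nabla_\alpha s)^\dagger s'+s^\dagger\nabla_\alpha s'$ and its conjugate. Therefore
\[
\Delta|H|^2=\sum_\alpha|\nabla_\alpha H|^2-H^\dagger\cF(S)H .
\]
Since $\tau$ is central, \eqref{F} gives $\Delta\ell(\Om)=\langle\tau,\cF(S)\rangle$. Adding the two, we get
\begin{equation}\label{DJ}
\Delta J=\sum_\alpha|\nabla_\alpha H|^2+\langle\mu(H),\cF(S)\rangle .
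\end{equation}

Apply this first to $\Om=\Om_0(\Phi)$ on the open set where $\Phi\in V^s$. There $\mu(H)=0$, so $\Delta\psi_0\ge0$. Elsewhere $\psi_0=-\infty$, and $\psi_0$ is upper semicontinuous. Hence $\psi_0$ is subharmonic, and locally integrable, when $H_0$ is nondegenerate. Restricting to complex lines shows that it is also plurisubharmonic in $z$, a form of Kiselman's minimum principle \cite{Ki}. Apply \eqref{DJ} next to a solution of \eqref{master}. Together with \eqref{PL}, it gives
\begin{equation}\label{key}
\Delta J=\cE\ge|\mu(H)|^2\ge\kappa\min\{u,1\},
\end{equation}
which is \eqref{main}.

The second inequality compares two smooth maps $\Om_1=S_1S_1^\dagger$ and $\Om_2=S_1\re^\xi S_1^\dagger$, where $\xi$ is $\fp$-valued. Take $S_2=S_1\re^{\xi/2}$, and let $D_\alpha,\bar D_\alpha$ be the operators of $S_1$, acting by commutators. By \eqref{F},
\begin{equation}\label{change}
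\re^{-\xi/2}\cF(S_2)\re^{\xi/2}=\cF(S_1)+\sum_\alpha D_\alpha\big(f(\ad\xi)\bar D_\alpha\xi\big),\qquad f(t)=\frac{1-\re^{-t}}t>0 .
\end{equation}
Pair this with $\xi$, and use $\langle f(\ad\xi)\bar D_\alpha\xi,\xi\rangle=\frac12\bpa_\alpha|\xi|^2$ and $D_\alpha\xi=(\bar D_\alpha\xi)^\dagger$. We obtain
\begin{equation}\label{simpson}
\frac12\Delta|\xi|^2=\langle\cF(S_2)-\cF(S_1),\xi\rangle+\sum_\alpha\big\langle f(\ad\xi)\bar D_\alpha\xi,(\bar D_\alpha\xi)^\dagger\big\rangle .
\end{equation}
The operator $f(\ad\xi)$ is positive and fixes $\xi$. Keeping only the component of $\bar D_\alpha\xi$ along $\xi$, we see that the last sum is at least the squared gradient of $|\xi|$. Therefore, for $\varepsilon>0$,
\[
\Delta\sqrt{|\xi|^2+\varepsilon}\ge\frac{\langle\cF(S_2)-\cF(S_1),\xi\rangle}{\sqrt{|\xi|^2+\varepsilon}} .
\]
Suppose that $\cF(S_2)=t\mu(S_2^{-1}\Phi)$ with $t\ge0$. By \eqref{convex}, $\langle\cF(S_2),\xi\rangle\ge t\langle\mu(S_1^{-1}\Phi),\xi\rangle$. Letting $\varepsilon\to0$, we find that in distributions
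\begin{equation}\label{comp}
\Delta\,d(\Om_1,\Om_2)\ge-\big|\cF(S_1)-t\mu(S_1^{-1}\Phi)\big| .
\end{equation}
In particular, the distance between two solutions of \eqref{master} is subharmonic.

\section{Solitons on a ball}

The next result is the analogue for \eqref{master} of Donaldson's theorem on the Dirichlet problem \cite{D}. On a flat base it has a short proof, which we include.

\begin{theorem}\label{ball}
For each smooth $\Om_*:\overline{B_R}\to P$, equation \eqref{master} has a smooth solution on $\overline{B_R}$ with $\Om=\Om_*$ on $\pa B_R$. Moreover, for any solution on a ball $B_4(x_0)$, all derivatives of $\Om$ and $\Om^{-1}$ on $B_1(x_0)$ are bounded in terms of $\int_{B_4(x_0)}d(\Om,1)\,\dd x$ and bounds for $\Phi$ and its derivatives.
\end{theorem}

\begin{proof}
For $0\le t\le1$ consider the problem
\begin{equation}\label{path}
\cF(S)=t\mu(S^{-1}\Phi)\ \text{ in }B_R,\qquad\Om=\Om_*^t:=\exp(t\ln\Om_*)\ \text{ on }\pa B_R,
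\end{equation}
in the class $C^{2,\gamma}(\overline{B_R})$, with $0<\gamma<1$. At $t=0$ it is solved by $\Om=1$.

We first show that the set of solvable $t$ is open. By \eqref{change}, the linearization at a solution under $S\mapsto S\re^{\xi/2}$ is
\[
\xi\mapsto\frac12\sum_\alpha(D_\alpha\bar D_\alpha+\bar D_\alpha D_\alpha)\xi-tQ\xi,\qquad\langle Q\xi,\xi\rangle=|\xi H|^2 .
\]
Its principal part is $\Delta$, so its Dirichlet problem has index zero. For $\xi$ in the kernel, integration by parts gives $\bar D_\alpha\xi=0$. Then $|\xi|$ is constant, and so $\xi=0$. The implicit function theorem applies.

We next prove estimates that are uniform in $t$. By \eqref{comp} with $\Om_1=\Om_*^t$, we have $\Delta d(\Om_*^t,\Om)\ge-C$. The maximum principle gives
\begin{equation}\label{C0}
d(\Om_*^t,\Om)\le C(R^2-|x|^2).
\end{equation}
For a small vector $h$ let $d_h(x)=d(\Om(x+h),\Om(x))$. The translate of $\Om$ solves the equation for the translate of $\Phi$. Since $\Om$ is bounded in $P$, \eqref{comp} yields
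\begin{equation}\label{transl}
\Delta d_h\ge-C|h|\quad\text{in }B_R\cap(B_R-h).
\end{equation}
On the boundary of this set $d_h\le C|h|$, by \eqref{C0}. So $d_h\le C|h|$ throughout, and the first derivatives of $\Om$ are bounded. The equation can be written as
\begin{equation}\label{semi}
\Delta\Om=\sum_\alpha\pa_\alpha\Om\,\Om^{-1}\bpa_\alpha\Om+tS\mu(S^{-1}\Phi)S^\dagger,\qquad S=\Om^{1/2}.
\end{equation}
The $W^{2,p}$ and Schauder estimates now bound all derivatives. Thus the set of solvable $t$ is also closed, and it contains $t=1$.

For the interior estimate, \eqref{comp} with $\Om_1=1$ gives $\Delta d(\Om,1)\ge-|\mu(\Phi)|$. By the mean value inequality, $\xi=\ln\Om$ is bounded on $B_3(x_0)$. There \eqref{simpson} with $S_1=1$ gives $|\dd\xi|^2\le C'\Delta|\xi|^2+C$ for a constant $C'>0$. Testing with a cutoff bounds $\dd\xi$ in $L^2(B_{5/2}(x_0))$. Hence $\|d_h\|_{L^2(B_2(x_0))}\le C|h|$. Inequality \eqref{transl}, which is local, and the mean value inequality give $d_h\le C|h|$ on $B_{3/2}(x_0)$. The higher estimates follow from \eqref{semi}.
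\end{proof}

\section{Full-space solution: proof of existence and uniqueness}

We first reduce existence to the construction of a scalar barrier.

\begin{theorem}\label{barrier}
Let $H_0$ be nondegenerate, and suppose that $\psi\in C^\infty(X)$ satisfies
\begin{equation}\label{super}
\psi\ge\psi_0+1,\qquad\Delta\psi<\kappa .
\end{equation}
Then \eqref{master} has a smooth solution on $X$ with $J\le\psi$.
\end{theorem}

\begin{proof}
The map $\Om_0(\Phi)$ may be singular, so we regularize it to obtain boundary values. For $\varepsilon>0$ the function $J(v,\cdot)+\varepsilon d(\cdot,1)^2$ is smooth and uniformly convex on $P$. Its minimum point $\Om_\varepsilon(v)$ is therefore smooth in $v\in V$. Its minimum value $\Psi_\varepsilon(v)$ is continuous and decreases to $\Psi(v)$ as $\varepsilon\downarrow0$. The open sets $\{\Psi_\varepsilon(\Phi)<\psi\}$ thus increase to $X$. Given $R$, choose $\varepsilon$ so that this set contains $\overline{B_R}$. Let $\Om_R$ be the solution in Theorem \ref{ball} with $\Om_*=\Om_\varepsilon(\Phi)$, and put $J_R=J(\Phi,\Om_R)$.

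On $\pa B_R$ we have $J_R<\psi$. Suppose that $J_R-\psi$ has a positive interior maximum. At that point $J_R-\psi_0>1$, so we are in the linear regime and \eqref{key} gives $\Delta J_R\ge\kappa>\Delta\psi$. This is impossible at a maximum. Hence $J_R\le\psi$ in $B_R$.

Apply \eqref{coer} to a map $\Om$ and to the constant map $1$. The triangle inequality gives, almost everywhere,
\begin{equation}\label{L1}
d(\Om,1)\le C\big(2+J+|\Phi|^2-2\psi_0\big).
\end{equation}
Since $\psi_0\in L^1_{\rm loc}$, the functions $d(\Om_R,1)$ are bounded in $L^1_{\rm loc}$. By Theorem \ref{ball}, a subsequence of $\Om_R$ converges in $C^\infty_{\rm loc}$ to the required solution.
\end{proof}

We now prove Theorem \ref{th1}. Write $[w]_R$ for the mean of a function $w$ over $B_R$. If $w\not\equiv-\infty$ is subharmonic, then $[w]_R$ is nondecreasing, and Jensen's formula shows that
\begin{equation}\label{jensen}
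[w]_R=o(R^2)\quad\Longleftrightarrow\quad(\Delta w)(B_R)=o(R^n).
\end{equation}

\medskip\noindent\emph{Existence.} Let $H_0$ be admissible. Fix a smooth radial function $\eta\ge0$ of integral one supported in $B_1$, and put $\eta_s(x)=s^{-n}\eta(x/s)$. Let $\Gamma$ be the radial fundamental solution of $-\Delta$, and put $\Gamma_s=\Gamma-\Gamma*\eta_s$. Then $\Gamma_s\ge0$, $\Gamma_s$ vanishes outside $B_s$, and $\Delta\Gamma_s=\eta_s-\delta_0$. We spread out the mass of $\nu$ at $x'$ over the scale $s(x')=s_0+|x'|/2$, by setting
\[
\psi(x)=\psi_0(x)+1+\int_X\Gamma_{s(x')}(x-x')\,\dd\nu(x') .
\]
If $|x-x'|<s(x')$, then $|x'|<2(s_0+|x|)$ and $s(x')>(s_0+|x|)/3$. So $\psi$ is locally integrable, and
\[
0\le\Delta\psi(x)=\int_X\eta_{s(x')}(x-x')\,\dd\nu(x')\le C\,\frac{\nu(B_{2(s_0+|x|)})}{(s_0+|x|)^n} .
\]
The integral is smooth in $x$, so $\psi$ agrees almost everywhere with a smooth function, which we also call $\psi$. The inequality $\psi\ge\psi_0+1$ holds almost everywhere, and hence everywhere by the mean value inequality for $\psi_0$. By admissibility, $\Delta\psi<\kappa$ when $s_0$ is large, and $\Delta\psi\to0$ at infinity.

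Theorem \ref{barrier} provides a solution with $[J]_R\le[\psi]_R=o(R^2)$. By \eqref{key} and \eqref{jensen} we have $\int_{B_R}\cE\,\dd x=o(R^n)$, which implies \eqref{vac}.

\medskip\noindent\emph{Necessity.} Let a solution satisfy \eqref{vac}. If $H_0$ were degenerate, then $\Phi\notin V^s$ everywhere by Lemma \ref{split}(iii), and $|\mu(H)|^2\ge\kappa$ by \eqref{PL}. So $H_0$ is nondegenerate. Test the identity $\cE=\Delta|H|^2+\langle\tau,\mu(H)\rangle$ with a cutoff function. By \eqref{proper} and \eqref{vac},
\[
\int_{B_R}\cE\,\dd x\le CR^{-2}\int_{B_{2R}}(1+|\mu(H)|)\,\dd x+C\int_{B_{2R}}|\mu(H)|\,\dd x=o(R^n).
\]
Thus $[J]_R=o(R^2)$ by \eqref{jensen}. Since $[\psi_0]_1\le[\psi_0]_R\le[J]_R$ for $R\ge1$, it follows that $H_0$ is admissible and that
\begin{equation}\label{umean}
[u]_R=o(R^2).
\end{equation}

\medskip\noindent\emph{Uniqueness.} Let $\Om$ and $\Om'$ be solutions satisfying \eqref{vac}, with associated fields $H,H'$ and functions $u,u'$. The function $w=d(\Om,\Om')$ is subharmonic. By \eqref{coer},
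\begin{equation}\label{wbound}
w\le C\big(\sqrt u+u+\sqrt{u'}+u'\big)\quad\text{almost everywhere}.
\end{equation}
The linear growth on the right, \eqref{umean}, and the mean value inequality give $\sup_{B_R}w\le CR^2$ for $R\ge1$.

Fix $\varepsilon>0$ and split $X$ into $\{w\le\varepsilon\}$ and $\{w>\varepsilon\}$. On the second set, \eqref{wbound} and \eqref{PL} bound $|\mu(H)|^2+|\mu(H')|^2$ from below by a positive constant. By \eqref{vac}, the fraction $\theta(R)$ of $B_R$ occupied by this set tends to zero. Put $\beta(R)=\sup_{B_R}(w-\varepsilon)^+$. The mean value inequality on balls of radius $R$ gives
\[
\beta(R)\le2^n\theta(2R)\beta(2R)\le\frac18\beta(2R)
\]
for all large $R$. Iterating, we get $\beta(R)\le8^{-j}C(2^jR)^2\to0$ as $j\to\infty$. So $w\le\varepsilon$ for every $\varepsilon>0$, and $\Om=\Om'$.

The bijection in Theorem \ref{th1} now follows from the reduction in Section 2.2. This completes the proof of that theorem.

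\section{Full-space solution: decay properties and energy formulas}

We first prove Theorem \ref{th2}. Let $H_0$ be a nondegenerate polynomial of degree at most $q$. We claim that
\begin{equation}\label{density}
\nu(B_s(x))\le C(s^{n-2}+s^{n-1})\qquad\text{for all }x\in X,\ s>0,
\end{equation}
where $C$ depends only on the model and on $q$.

Lemma \ref{split}(iii) with $L=1$, together with $\Psi(v)\le|v|^2$, gives $\Psi(v)\le1+C\ln^+|v|$. If $a\ge1$, the plurisubharmonic function $\psi_0(\cdot,y)$ is therefore at most $Cq\ln|z|+O(1)$ at infinity. Its spherical means about any center are convex in the logarithm of the radius, so their slope in this variable is at most $Cq$. This means that $\Delta_z\psi_0(\cdot,y)$ gives mass at most $Cq\,s^{2a-2}$ to each ball of radius $s$ in $\C^a$. On the other hand, Lemma \ref{split}(iii) shows that $\psi_0(z,\cdot)$ is Lipschitz, with a uniform constant, for almost every $z$. Test $\nu=\Delta_z\psi_0+\Delta_y\psi_0$ with a product cutoff at scale $s$, and integrate by parts once in $y$. This gives \eqref{density}. In particular, $H_0$ is admissible.

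By \eqref{density} we have $\eta_r*\nu\le C(r^{-2}+r^{-1})$. Fix $r$ so large that the right side is less than $\kappa$. Then $\psi=\eta_r*\psi_0+1$ satisfies \eqref{super}, and $[\psi]_R=o(R^2)$. The solution given by Theorem \ref{barrier} for this $\psi$ satisfies \eqref{vac}, so it is the solution of Theorem \ref{th1}. Hence
\begin{equation}\label{Jbound}
\tilde u:=J-\eta_r*\psi_0\le1,\qquad u=\tilde u+\Gamma_r*\nu .
\end{equation}
Since $\tilde u\le\min\{u,1\}$, inequality \eqref{key} becomes linear:
\[
(-\Delta+\kappa)\tilde u\le\eta_r*\nu .
\]
Let $Y>0$ be the decaying fundamental solution of $-\Delta+\kappa$. The function $\tilde u-Y*\eta_r*\nu$ is a subsolution of this operator and is bounded above. By the maximum principle it is nonpositive. Thus $u\le\Lambda*\nu$ with
\[
\Lambda=\Gamma_r+Y*\eta_r .
\]
Together with \eqref{coer}, this proves (i).

For (ii), we use $\cE-\nu=\Delta u$. If $\zeta$ is supported in $B_\rho$, the difference of the two integrals is at most
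\[
CR^{-2}\int_{B_{\rho R}}u\,\dd x\le CR^{-2}\int_X\Lambda(x)\,\nu(B_{\rho R+|x|})\,\dd x=O(R^{k-2}).
\]

For (iii), the same $r$ works for all $j$. By \eqref{Jbound}, the functions $J^{(j)}$ are locally uniformly bounded above. The subharmonic functions $\psi_0^{(j)}\le|\Phi^{(j)}|^2$ converge at any point where $\Phi\in V^s$, so they are bounded in $L^1_{\rm loc}$. By \eqref{L1} and Theorem \ref{ball}, each subsequence of the solutions has a further subsequence converging in $C^\infty_{\rm loc}$. Upper semicontinuity of $\Psi$ and Fatou's lemma show that the limit satisfies $J\le\eta_r*\psi_0+1$. It therefore satisfies \eqref{vac} and equals $\Om$.

For (iv), the rescaling leaves the functions $J(\cdot,\cdot)$ and $\Psi$ unchanged and multiplies $|\mu|^2$ by $g^2$. For $g\ge1$ we may thus replace $\kappa$ by $g^2\kappa$ and $r$ by $r/g$ above. This replaces $\Lambda(x)$ by $g^{n-2}\Lambda(gx)$, so $\int_{B_R}u\,\dd x=O(g^{-2})$ for each $R$. Then $\cE-\nu=\Delta u\to0$, and Theorem \ref{th2} is proved.

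\medskip

We turn to Theorem \ref{th3}. When $a=0$, the admissible $H_0$ are the constant matrices of rank $N$, and their equivalence classes are their row spaces. The resulting bijection is continuous by Theorem \ref{th2}(iii). Its inverse assigns to a solution the row space of $H(0)$ and is also continuous. By \eqref{UNPsi} and the Cauchy--Binet formula,
\[
\psi_0(y)=c\ln\sum_I|p_I|^2\re^{2m_I\cdot y}+\text{const}.
\]
So $\nu$ has a bounded density. This density is exponentially small in a cone about the ray through $\omega$, where one term of the sum dominates. By \eqref{screen}, $d(\Om,\Om_0(\Phi))$ decays exponentially along the ray. The same is then true of the difference between $H^\dagger H=\Phi^\dagger\Om^{-1}\Phi$ and $\Phi^\dagger\Om_0(\Phi)^{-1}\Phi$. The latter matrix is $c$ times the orthogonal projection onto the range of $\Phi^\dagger$. The minors of $\Phi$ are $p_{I'}\re^{m_{I'}\cdot y}$, so this projection tends to $\Pi_I$ exponentially. If $b=1$, Theorem \ref{th2}(ii) with $k=0$ gives $\int\cE\,\dd y=\nu(\R)=\psi_0'(+\infty)-\psi_0'(-\infty)$, which is the stated formula.

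For part (ii), take
\[
H_0(z)=\begin{pmatrix}1&1\\0&z\end{pmatrix}.
\]
Then $\psi_0=c\ln|z|^2+\text{const}$, and $\nu$ is $4\pi c$ times the length measure on the axis $z=0$. By \eqref{screen}, $d(\Om,\Om_0(\Phi))$ decays exponentially in $|z|$, uniformly in $y$. Hence so does $c-HH^\dagger$.

The translate of the solution by $t$ has moduli matrix $H_0\re^{Mt}$. This matrix is equivalent to two others:
\[
\begin{pmatrix}\re^{-mt}&0\\0&\re^{mt}\end{pmatrix}H_0\re^{Mt}=\begin{pmatrix}1&\re^{-2mt}\\0&z\end{pmatrix},\qquad
\begin{pmatrix}z\re^{-mt}&-\re^{-mt}\\ \re^{mt}&0\end{pmatrix}H_0\re^{Mt}=\begin{pmatrix}z&0\\ \re^{2mt}&1\end{pmatrix}.
\]
The first tends to $\diag(1,z)$ as $t\to+\infty$, and the second tends to $\diag(z,1)$ as $t\to-\infty$. By Theorem \ref{th2}(iii), the translates converge to the solutions for these two matrices.

Let $\varrho(z)$ be the solution for $N=N_F=1$, $(a,b)=(1,0)$, and $H_0=z$, so that $\phi=z\varrho^{-1/2}$. Then $\Om=\diag(c^{-1}\re^{2my},\varrho\,\re^{-2my})$ solves \eqref{UNmaster} and \eqref{vac} for $\diag(1,z)$. By uniqueness it is the first limit, and it has $\Sigma=M$ and $H=\diag(\sqrt c,\phi)$. The second limit is identified in the same way. The two strings carry their unit of flux in different diagonal entries, and the difference is the magnetic charge of the monopole at their junction. This proves Theorem \ref{th3}.

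\section{Summary and comments}

We have shown that the moduli matrix description of BPS solitons in the Higgs phase is valid at every finite coupling. The main points are the following.

\begin{enumerate}
\item[(i)] The quadratic and linear regimes of the Kempf--Ness function reduce the a priori estimates for the master equation to the scalar inequality \eqref{main}, for any gauge group satisfying (H) and in any dimension.

\item[(ii)] A solution with the vacuum condition \eqref{vac} exists exactly when the moduli matrix is nondegenerate and has zero soliton density, and it is then unique. Every BPS solution satisfying \eqref{vac} arises in this way.

\item[(iii)] For polynomial data, the deviation from the infinite coupling solution is bounded in terms of an exponentially screened potential of the soliton density. This yields the wall tensions, the limiting vacua, and the two strings attached to a confined monopole.

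\item[(iv)] In the $U(N)$ model, admissibility involves only the maximal minors of $H_0$. For example, on $\C^2$ the matrix $\left(\begin{smallmatrix}1&f(z_2)\\0&z_1\end{smallmatrix}\right)$ is admissible for every entire function $f$. Polynomial $f$ give the instantons on a vortex sheet considered in \cite{inst}, and transcendental $f$ give further solutions.
\end{enumerate}

Some questions are not addressed here. The density $\cE$ does not include the monopole and instanton charge densities, and we have not evaluated their integrals. Hypothesis (H) excludes theories in which some vacua leave a continuous subgroup unbroken, as can happen for the orthogonal and symplectic groups of \cite{SO}. There the constant in \eqref{coer} degenerates, and uniqueness may need a finer boundary condition. Finally, with the solutions now available, it would be interesting to determine which of their moduli are normalizable and to study the resulting metrics.

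\end{document}
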